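\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\QAut}{QAut}
\newcommand{\Z}{\mathbf Z}
\newcommand{\cP}{\mathcal P}
\title{Cayley graphs with few quantum endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which infinite finitely generated groups are the full quantum automorphism group of one of their Cayley graphs: all of them, except the abelian and the generalized dicyclic groups. The graph can be chosen so that even its endomorphisms, classical or quantum, come from translations. With the same exceptions, the result holds for all sufficiently large finite $d$-generated groups, in degree bounded in terms of $d$. The generators are found by a random walk.
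\end{abstract}

\section{Introduction}

Let $G$ be a group and let $S\subseteq G\setminus\{1\}$ be a finite symmetric generating set. Two elements $x,y$ are adjacent in the Cayley graph $\Cay(G,S)$, written $x\sim y$, if $x^{-1}y\in S$. All Cayley graphs in this paper are of this kind, hence connected and of finite degree. Left translations are automorphisms of every such graph.

A graph can have symmetries that its automorphism group does not detect. Following Man\v cinska and Roberson \cite{MR}, a \emph{quantum endomorphism} of a graph $X$ is a family $u=(u_{x,a})$ of orthogonal projections on a Hilbert space, indexed by pairs of vertices, such that
\[
 \sum_a u_{x,a}=1\quad\text{for all }x,
 \qquad
 u_{x,a}u_{y,b}=0\quad\text{if }x\sim y\text{ and }a\not\sim b.
\]
The Hilbert space may have any dimension, and sums converge strongly. We call $u$ a \emph{quantum automorphism} if its transpose is also a quantum endomorphism. In dimension one these are the usual endomorphisms and automorphisms $\varphi$, with $u_{x,a}=1$ when $\varphi(x)=a$. The graph has \emph{no quantum symmetry} if the entries of each quantum automorphism commute. Quantum automorphisms are governed by a quantum group $\QAut X$, due to Banica \cite{Ban} for finite graphs and to Rollier and Vaes \cite{RV} for connected locally finite graphs.

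We consider the problem of deciding for which groups one can achieve $\QAut\Cay(G,S)=G$. Our answer covers quantum endomorphisms as well.

\begin{theo}\label{thm:main}
Let $G$ be an infinite finitely generated group that is neither abelian nor generalized dicyclic. Then $G$ has a Cayley graph all of whose quantum endomorphisms are direct sums of left translations.
\end{theo}

For classical automorphisms this is the problem of graphical regular representations. Its solution for finite groups was completed by Godsil \cite{God}. For infinite finitely generated groups it was solved by Leemann and de la Salle \cite{LS1,LS2}. These results do not control the maps considered here. A bipartite graph folds onto an edge, whatever its automorphism group, and even a graph with trivial automorphism group can have quantum symmetry \cite{DRS}.

On the quantum side, there are computations for particular groups and generating sets, see for instance \cite{BS,Gro,RV}. Rigid \emph{quantum} Cayley graphs of finite quantum groups are studied in \cite{BGMSW}. Rollier and Vaes attach to each pair $(G,S)$ a discrete quantum group, its \emph{quantization}, whose dual is the quantum isometry group of Bhowmick and Skalski \cite{BS}. They show that the quantization reduces to $G$ exactly when $\QAut\Cay(G,S)=G$. We know of no earlier general result, and no printed conjecture, on which groups admit such an $S$. Theorem~\ref{thm:main} gives the classification.

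\begin{coro}\label{cor:main}
The following properties of an infinite finitely generated group $G$ are equivalent.
\begin{enumerate}
\item All quantum endomorphisms of some Cayley graph of $G$ are direct sums of translations.
\item All endomorphisms of some Cayley graph of $G$ are translations.
\item $\QAut\Cay(G,S)=G$ for some $S$.
\item $G$ is neither abelian nor generalized dicyclic.
\end{enumerate}
\end{coro}

\subsection{Consequences}

The construction also applies to the two exceptional families, and they behave differently. Recall that a graph is a \emph{core} if all its endomorphisms are automorphisms.

\begin{coro}\label{cor:all}
Let $G$ be an infinite finitely generated group.
\begin{enumerate}
\item $G$ has a Cayley graph whose quantum endomorphisms are all quantum automorphisms. In particular, this graph is a core.
\item $G$ has a Cayley graph with no quantum symmetry if and only if $G$ is not generalized dicyclic.
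\end{enumerate}
\end{coro}

The rigidity of our graphs is witnessed in a finite ball. By compactness, this gives a uniform statement that includes finite groups.

\begin{coro}\label{cor:finite}
For every $d$ there is $C(d)$ with the following property. Let $G$ be a $d$-generated group, finite or infinite, with more than $C(d)$ elements. If $G$ is neither abelian nor generalized dicyclic, it has a Cayley graph of degree at most $C(d)$ all of whose quantum endomorphisms are direct sums of translations.
\end{coro}

We do not estimate $C(d)$, and we do not determine the small finite exceptions.

\subsection{About the proof}

Automorphisms preserve the number of triangles on an edge, and \cite{LS1,LS2} use this to recognize generators. Endomorphisms need not preserve that number. We therefore use two graphs on $G$. In the first, $\Cay(G,D)$, triangles recognize the generators. The second, $\Cay(G,S)$, shares no edge with the first, and encodes each edge of the first as a pair of vertices joined to a common large clique. We show that quantum endomorphisms of the second graph preserve triangle counts in the first.

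This requires the neighbourhood of a vertex to have chromatic number exactly the size of these cliques. Unwanted relations in $G$ could raise the chromatic number, and in a group of finite exponent some relations cannot be avoided. We choose the cliques by a random walk and give a colouring that tolerates the relations that remain. The use of random walks to choose generators away from centralizers and sets of square roots comes from \cite{LS2}.

Section~\ref{sec:background} fixes the terminology. Section~\ref{sec:construct} reduces the results to Proposition~\ref{prop:exists}, which is proved in Section~\ref{sec:random}. The statements above are deduced in Section~\ref{sec:proofs}.

\section{Background on groups and projections}\label{sec:background}

An element $\alpha\in G$ \emph{inverts} $g$ if $\alpha^{-1}g\alpha=g^{-1}$. It inverts a subgroup if it inverts each of its elements. Such a subgroup is abelian.

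\begin{defi}
A non-abelian group $G$ is \emph{generalized dicyclic} if it has a subgroup $H$ of index $2$ that is inverted by an element $w\notin H$ of order $4$.
\end{defi}

In this case $w^2$ is central and $g^{-1}=gw^2$ for all $g\notin H$. So the map $\iota$ that fixes $H$ pointwise and sends each $g\notin H$ to $g^{-1}$ is a non-trivial group automorphism. It is an automorphism of every Cayley graph of $G$.

We write $\Delta$ for the normal subgroup of elements of $G$ whose centralizer has finite index. If $G$ is finitely generated and $|G:\Delta|<\infty$, then $G$ is virtually abelian. Indeed $\Delta$ is then finitely generated, so its centre has finite index.

Two facts on projections will be used several times. First, for a quantum endomorphism $u$ and any vertex $z$,
\begin{equation}\label{eq:insert}
 u_{x,a}u_{y,b}=\sum_c u_{x,a}u_{z,c}u_{y,b}.
\end{equation}
Second, for projections $P,Q_1,\dots,Q_n$,
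\begin{equation}\label{eq:tight}
 P(Q_1+\dots+Q_n)=nP\quad\Longrightarrow\quad P\leq Q_k\text{ for all }k,
\end{equation}
because the positive operators $P(1-Q_k)P$ then have sum zero.

\begin{defi}
A quantum endomorphism $u$ of a Cayley graph of $G$ \emph{preserves} a finite set $T\subseteq G$ if $u_{x,a}u_{y,b}=0$ whenever $y\in xT$ and $b\notin aT$. The set $\{g,g^{-1}\}$ is the \emph{colour} of $g$.
\end{defi}

\begin{lemm}\label{lem:closure}
The sets preserved by $u$ include $\{1\}$ and are closed under inverses, products and intersections. If $u$ preserves $\{g\}$, then $u_{xg,ag}=u_{x,a}$ for all $x,a$. If this holds for all $g$ in a generating set, then $u$ is a direct sum of translations.
\end{lemm}

\begin{proof}
Projections with sum $1$ are mutually orthogonal, so $\{1\}$ is preserved. For inverses take adjoints, and for products use \eqref{eq:insert}. The case of intersections is immediate. If $\{g\}$ is preserved, then $u_{x,a}\leq u_{xg,ag}$, and $\{g^{-1}\}$ gives the reverse inequality. In the last case $u_{x,a}=u_{1,ax^{-1}}$ for all $x,a$. So on the range of $u_{1,h}$, the family $u$ is a multiple of the translation by $h$.
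\end{proof}

\section{Constructing Cayley graphs with few quantum endomorphisms}\label{sec:construct}

As in \cite{LS1,LS2}, there are two tasks: to force colours to be preserved, and to pass from colours to single elements. We start with the second.

\subsection{From colours to elements}

Let $\cP$ be the smallest family of subsets of $G$ that contains all colours and is closed under inverses, products and intersections. Each member of $\cP$ is built from finitely many colours. The set
\[
 H=\{g\in G:\{g\}\in\cP\}
\]
is a subgroup, and it contains every $g$ with $g^2=1$. The next lemma is a counterpart of the orientation rigidity theorem \cite[Theorem~7]{LS1}, using only the operations allowed by Lemma~\ref{lem:closure}.

\begin{lemm}\label{lem:orient}
Let $G$ be infinite, finitely generated and non-abelian. If $H\neq G$, then $H$ has index $2$, and every element outside $H$ has order $4$ and inverts $H$. In particular $G$ is generalized dicyclic.
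\end{lemm}

\begin{proof}
If $k\notin H$ and $k\in T\in\cP$, then $k^{-1}\in T\setminus\{k\}$, since otherwise $T\cap\{k,k^{-1}\}=\{k\}$. For $g\in H$ and $h\notin H$, apply this to $k=gh$ and $T=\{g\}\{h,h^{-1}\}$. We get $(gh)^{-1}=gh^{-1}$, so $h$ inverts $g$. Thus every element outside $H$ inverts $H$.

Suppose that some $g\in H$ has $g^2\neq1$. No element outside $H$ commutes with $g$, but any product of two such elements does. Hence $|G:H|=2$. If $h\notin H$, then $h^2\neq1$ and $h$ inverts $h^2$, so $h$ has order $4$. This is the desired conclusion.

Otherwise $H=\{g:g^2=1\}$ is central, and we derive a contradiction. Let $g,h$ be non-commuting elements. Then $gh\notin H$, so $(gh)^{-1}$ lies in $\{g,g^{-1}\}\{h,h^{-1}\}$. It differs from $gh$ and from $g^{-1}h^{-1}$, so it equals $gh^{-1}$ or $g^{-1}h$. In other words, of any two non-commuting elements, one inverts the other.

Say $h$ inverts $g$. The elements $h$ and $gh$ do not commute either. If $h$ inverts $gh$, then $h^2=g^2$. If $gh$ inverts $h$, then $h^2=g^{-2}$. In both cases $h$ centralizes and inverts $g^2$, so $g^4=h^4=1$. Therefore every non-central element has its square in $H$. It follows that $G/Z(G)$ has exponent $2$, so it is finite and $Z(G)$ is finitely generated. For $z\in Z(G)$ and $g$ non-central, $z^4=(zg)^4=1$. So $Z(G)$ is finite, and $G$ is finite, a contradiction.
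\end{proof}

\subsection{Preserving colours}

Let $D\subseteq G\setminus\{1\}$ be a finite symmetric generating set. We put
\[
 B=D\cup\{1\},\qquad E=B^2\setminus B,
\]
where $B^2$ is the set of products of two elements of $B$.

\begin{defi}
The set $D$ \emph{distinguishes} a subset $A\subseteq D$ if
\begin{itemize}
\item[(D1)] $s\in A$, $t\in D$ and $|D\cap sD|=|D\cap tD|$ imply $t=s^{\pm1}$;
\item[(D2)] $dB\neq B$ for all $d\in D$.
\end{itemize}
A finite symmetric set $S$ with $E\subseteq S\subseteq G\setminus B$ is a \emph{frame} for $D$ if, for some $n\geq1$, the following hold in $\Cay(G,S)$:
\begin{itemize}
\item[(F1)] for each $d\in D$, the common neighbours of $1$ and $d$ include a clique with $n$ vertices;
\item[(F2)] the neighbours of $1$ can be partitioned into $n$ independent sets;
\item[(F3)] each $g\notin S\cup B$ has fewer than $n$ common neighbours with $1$.
\end{itemize}
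\end{defi}

By (F1) we have $D\subseteq S^2$, so a frame generates $G$. Joining two vertices to a common clique is a standard device for classical graph homomorphisms, see \cite{HN}. Condition (F2) makes it work for quantum ones.

\begin{lemm}\label{lem:frame}
If $S$ is a frame for $D$, then every quantum endomorphism $u$ of $\Cay(G,S)$ preserves $B$.
\end{lemm}

\begin{proof}
Let $y\in xB$ and $b\notin aB$. We may assume $y\neq x$. Choose a clique $z_1,\dots,z_n$ of common neighbours of $x$ and $y$, and partition the neighbours of $a$ into independent sets $I_1,\dots,I_n$. Set
\[
 Q_k=\sum_{i=1}^n\sum_{c\in I_k}u_{z_i,c}.
\]
Distinct $z_i$ are adjacent and no two elements of $I_k$ are adjacent. So the terms of this sum are mutually orthogonal, and $Q_k$ is a projection. Since $x\sim z_i$, we have $u_{x,a}\sum_{c\sim a}u_{z_i,c}=u_{x,a}$. Summing over $i$ and using \eqref{eq:tight}, we get $u_{x,a}\leq Q_k$ for every $k$.

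Some $I_k$ contains no neighbour of $b$. If $b\sim a$, take the one containing $b$, and otherwise use (F3). For this $k$ we have $Q_ku_{y,b}=0$, because $y$ is adjacent to every $z_i$. Hence $u_{x,a}u_{y,b}=0$.
\end{proof}

\begin{prop}\label{prop:colours}
Let $G$ be any group. If $D$ distinguishes $A$ and $S$ is a frame for $D$, then every quantum endomorphism $u$ of $\Cay(G,S)$ preserves the colour of each element of $A$.
\end{prop}

\begin{proof}
We know that $u$ preserves $B$. Since $E\subseteq S$ and $B\cap S=\emptyset$, we also have
\begin{equation}\label{eq:E}
 u_{x,a}u_{y,b}=0\qquad\text{if }y\in xE\text{ and }b\in aB.
\end{equation}

\paragraph{Local injectivity.} We claim that $u_{x,a}u_{y,a}=0$ if $y\in xB^2$ and $y\neq x$. For $y\in xE$ this follows from \eqref{eq:E}. For $y\in xD$, condition (D2) gives a vertex $z\in yB\setminus xB$, and then $z\in xE$. Insert $z$ as in \eqref{eq:insert}. The terms with $c\in aB$ vanish by \eqref{eq:E}. The others vanish because $B$ is preserved.

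\paragraph{Local surjectivity.} Fix $x,a$ and put $P=u_{x,a}$. By the claim, each operator $q_c=\sum_{z\in xB}u_{z,c}$ is a projection. As $B$ is preserved, $P\sum_{c\in aB}q_c=|B|P$. So \eqref{eq:tight} gives $Pq_c=P$ for every $c\in aB$.

\paragraph{Counting triangles.} Let $s\in A$, $y=xs$ and $Q=u_{y,b}$, and suppose $PQ\neq0$. Then $b=at$ with $t\in B$, and $t\neq1$ by local injectivity. Consider
\[
 T=\sum_{z\in xB\cap yB}\ \sum_{c\in aB\cap bB}Pu_{z,c}Q.
\]
For fixed $z$, the inner sum equals $PQ$ by \eqref{eq:insert}, as all omitted terms vanish. Hence $T=|B\cap sB|\,PQ$.

Now fix $c\in aB\cap bB$. If $z\in xB\setminus yB$, then $z\in yE$, so $u_{z,c}Q=0$ by \eqref{eq:E}. The sum over $z\in xB\cap yB$ therefore equals $Pq_cQ=PQ$. Hence $T=|B\cap tB|\,PQ$.

Since $|B\cap dB|=|D\cap dD|+2$ for $d\in D$, condition (D1) yields $t=s^{\pm1}$.
\end{proof}

It remains to find $D$ and $S$. Condition (D1) is supplied by the following theorem of Leemann and de la Salle. It is \cite[Proposition~3.2]{LS2} when $G$ is not virtually abelian, and \cite[Lemma~32]{LS1} when $G$ has an element of infinite order.

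\begin{theo}\label{thm:LS}
Let $G$ be an infinite group and $A\subseteq G\setminus\{1\}$ a finite symmetric generating set. There is a finite symmetric set $D$, with $A\subseteq D\subseteq G\setminus\{1\}$, that satisfies \textup{(D1)}.
\end{theo}

The main construction of this paper provides the frame.

\begin{prop}\label{prop:exists}
Let $G$ be an infinite finitely generated group and let $A\subseteq G\setminus\{1\}$ be finite. There is a finite symmetric generating set $D$ that distinguishes $A$ and has a frame.
\end{prop}

\section{Random walks and frames}\label{sec:random}

In this section $G$ is infinite and finitely generated, and $G_0$ is a subgroup of finite index. If $G$ is virtually abelian, we require $G_0$ to be normal and free abelian. In that case $\Delta$ centralizes $G_0$, since an automorphism of $\Z^r$ that fixes a finite index subgroup pointwise is trivial. If $G$ is not virtually abelian, no element inverts $G_0$.

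\subsection{Avoiding cosets and square roots}

We use a theorem of Tointon \cite[Theorem~1.11]{Toi}. Let $\mu$ be a symmetric probability measure on a group $\Gamma$, with finite generating support containing $1$. Then $\mu^{*k}(gK)\to1/|\Gamma:K|$ as $k\to\infty$, uniformly in $g\in\Gamma$ and in the subgroup $K$.

The second part of the next lemma is close to the estimates on squares in \cite[Section~4]{LS2} and on the law $x^2=1$ in \cite{ABGK}. We need uniformity in the coefficients, and we are free to modify the measure.

\begin{lemm}\label{lem:measure}
For every $\varepsilon>0$ there is a probability measure $\nu$ on $G_0$ such that
\begin{enumerate}
\item every coset of an infinite index subgroup of $G$ has measure at most $\varepsilon$;
\item $\nu\{x:x\alpha x=\beta\}\leq\varepsilon$ for all $\alpha,\beta\in G$ such that $\alpha$ does not invert $G_0$.
\end{enumerate}
\end{lemm}

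\begin{proof}
Fix $\delta>0$. Tointon's theorem, applied to $G_0$, gives a random element $y\in G_0$ that lies in any given coset of an infinite index subgroup of $G$ with probability at most $\delta$. This covers right cosets too, as they are left cosets of conjugate subgroups.

Suppose that $G$ is virtually abelian. The solutions in $G_0$ of $x\alpha x=\beta$ form a fibre of the endomorphism $x\mapsto x\cdot\alpha x\alpha^{-1}$ of $G_0$, or the empty set. If $\alpha$ does not invert $G_0$, this endomorphism is non-trivial, so its kernel has infinite index. We take $\delta=\varepsilon$ and let $\nu$ be the law of $y$.

Suppose now that $G$ is not virtually abelian. Choose $g_1,\dots,g_m\in G_0$ in distinct cosets of $\Delta$. Let $\nu$ be the law of $yg_I$, where $I$ is uniform in $\{1,\dots,m\}$ and independent of $y$. The first property holds if $\delta\leq\varepsilon$.

If $yg_i$ and $yg_j$ both solve $x\alpha x=\beta$, with $i\neq j$, then $a=\alpha yg_i$ and $b=\alpha yg_j$ have the same square. Put $h=b^{-1}a=g_j^{-1}g_i$, which is not in $\Delta$. The equality $(bh)^2=b^2$ gives $bhb^{-1}=h^{-1}$. This confines $b$ to one coset of the centralizer of $h$, and hence confines $y$ to one coset of an infinite index subgroup. So outside an event of probability at most $m^2\delta$, at most one of the elements $yg_i$ is a solution. The set of solutions therefore has measure at most $1/m+m^2\delta$. Choose $m$ large and then $\delta$ small.
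\end{proof}

\subsection{The random generating set}

We begin the proof of Proposition~\ref{prop:exists} by choosing $D$. Enlarge $A$ so that it is symmetric, generates $G$, and contains three elements with distinct squares. This is possible by Lemma~\ref{lem:measure} with $\alpha=1$.

If $G$ is virtually abelian, fix $G_0$ now. If $\alpha$ inverts $G_0$, then $(x\alpha)^2=\alpha^2$ for all $x\in G_0$. So the elements that invert $G_0$ have only finitely many squares. Add the non-trivial ones to $A$.

Let $D$ be given by Theorem~\ref{thm:LS}. To check (D2), suppose $dB=B$ with $d\in D$. Then also $Bd=B$. For $s\in A$ we get $sd\in B$ and $sdB=sB$. By (D1), either $sd=1$ or $sd=s^{-1}$. Thus $s^2\in\{d^{-2},d^{-1}\}$ for all $s\in A$, contrary to the choice of $A$. So $D$ distinguishes $A$.

If $G$ is not virtually abelian, let $G_0$ be the centralizer of $D\cap\Delta$. In both cases,
\begin{equation}\label{eq:G0}
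 G_0\text{ centralizes }D\cap\Delta,
 \qquad
 d^2\in B\text{ whenever }d\in D\text{ inverts }G_0.
\end{equation}

Fix an even integer
\begin{equation}\label{eq:n}
 n>|E|+3(|D|+4)^2.
\end{equation}
Take independent random variables $x_{d,i}$, for $d\in D$ and $0\leq i\leq n$, with the law $\nu$ of Lemma~\ref{lem:measure}. When $d$ is understood we write $x_i$. For each $d$ we introduce the following words, called \emph{labels}, and give each a \emph{type}:
\[
\begin{array}{lll}
 \text{label}&\text{type}&\text{range}\\ \hline
 x_i^{-1}x_j&(i,j)&i\neq j\\
 x_i^{-1}x_0d&(i,0)&i\neq0\\
 d^{-1}x_0^{-1}x_i&(0,i)&i\neq0,\text{ if $d$ does not invert }G_0\\
 x_i^{-1}x_0d^{-1}&(i,0)&i\neq0,\text{ if $d$ inverts }G_0.
\end{array}
\]
In either case, the last two lines provide the inverse of $x_i^{-1}x_0d$. The elements of $E$ are also called labels, and they contain no variable. As functions of the variables, the labels are closed under inversion. Let $S$ be the set of their values.

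Call an event \emph{rare} if its probability tends to $0$ with $\varepsilon$, for fixed $D$ and $n$. Let $w$ be a word in the variables and in fixed elements of $G$. By conditioning on all variables but one, we obtain the following from Lemma~\ref{lem:measure}. Here $x$ is a variable, $e=\pm1$, and $c,\alpha,c'$ are words not containing $x$.
\begin{itemize}
\item[(R1)] If $w=cx^ec'$, the event $w=1$ is rare. If $G$ is not virtually abelian, the event $w\in\Delta$ is also rare.
\item[(R2)] If $w=cx^e\alpha x^ec'$, it is rare that $w=1$ while $\alpha$ does not invert $G_0$.
\item[(R3)] If $w=cx^e\alpha x^{-e}c'$, it is rare that $w=1$ while $\alpha\notin\Delta$.
\end{itemize}
These statements will be applied only to words of length at most $20$ in the variables, their inverses and the elements of $B^2$. There are finitely many such words. We can therefore take $\varepsilon$ small and fix values of the variables for which none of these rare events occurs. By (R1), we have $E\subseteq S\subseteq G\setminus B$.

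\begin{lemm}\label{lem:product}
Let $\sigma,\tau$ be labels that both contain $x=x_{d,m}$, where $m\neq0$. Suppose that $\sigma\tau$ has the same value as a product of at most two labels not containing $x$. Then $\sigma\tau\in S\cup B$. If $\sigma$ and $\tau$ have the same variables, then $\sigma\tau\in B$.
\end{lemm}

\begin{proof}
Write $\sigma\tau=cx^e\alpha x^{e'}c'$. We first show that its value does not change when $x$ is replaced by any element of $G_0$.

If $e=e'$, then $\alpha$ inverts $G_0$ by (R2), which suffices. If $e=-e'$, then $\alpha\in\Delta$ by (R3), and we must check that $\alpha$ centralizes $G_0$. This is automatic if $G$ is virtually abelian. Otherwise, inspection of the labels shows that $\alpha=1$ or $\alpha=vv'^{-1}$, with $v,v'\in\{x_0,\dots,x_n,x_0d\}$. By (R1), the words $v$ and $v'$ contain the same variable. So $\alpha=x_0d^kx_0^{-1}$ with $|k|\leq1$. Then $d^k\in\Delta$, and $\alpha$ centralizes $G_0$ by \eqref{eq:G0}.

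Suppose that $\sigma$ and $\tau$ have different sets of variables. One of them has variables $x_m,x_i$ with $i\neq0$. Replace $x_m$ by $x_i$. That label becomes $1$, and the other becomes a label. Hence $\sigma\tau\in S$.

Suppose that both have variables $x_m,x_i$. The same replacement gives $\sigma\tau=d^k$ with $|k|\leq2$. If $|k|=2$, then $\sigma=\tau=(x_m^{-1}x_0d)^{\pm1}$. In this case $e=e'$, and $\alpha\in G_0d^{\pm1}G_0$ inverts $G_0$. So $d$ inverts $G_0$, and $d^k\in B$ by \eqref{eq:G0}.
\end{proof}

\subsection{Counting and colouring neighbours}

\begin{proof}[End of the proof of Proposition~\ref{prop:exists}]
We check that $S$ is a frame.

\paragraph{Condition (F1).} The vertices $x_{d,0}^{-1}x_{d,i}$, for $1\leq i\leq n$, are pairwise adjacent, and each is adjacent to $1$ and to $d$.

\paragraph{Condition (F3).} Let $g\notin S\cup B$. The common neighbours of $1$ and $g$ are the values of the labels $\sigma$ such that $g=\sigma\tau$ for some label $\tau$. Suppose there is one such expression $g=\sigma_0\tau_0$. Let $V$ consist of the variables of $\sigma_0$ and $\tau_0$, together with all the $x_{d,0}$. Then $|V|\leq|D|+4$.

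In any other expression $g=\sigma\tau$, a variable outside $V$ cannot occur once, by (R1). It cannot occur twice either, by Lemma~\ref{lem:product}. So the variables of $\sigma$ lie in $V$. There are at most $|E|+3|V|^2$ such labels, which is less than $n$ by \eqref{eq:n}.

\paragraph{Condition (F2).} We assign to each label a \emph{weight} among the $n$ non-zero elements of $\Z/(n+1)\Z$. A label of type $(i,j)$ has weight $j-i$. The elements of $E$ receive pairwise distinct weights. It is enough to show that labels $\sigma,\tau$ of equal weight never have adjacent values. Indeed, we can then give each element of $S$ the weight of any one label that represents it.

So suppose that $\sigma^{-1}\tau=\rho$ in $G$, where $\rho$ is a label. There are four cases.

\emph{One of $\sigma,\tau$ lies in $E$.} Say $\sigma\in E$. Then $\tau\notin E$, as $\rho\neq1$. By (R1), the labels $\tau$ and $\rho$ have the same variables. Lemma~\ref{lem:product} gives $\sigma=\tau\rho^{-1}\in B$, a contradiction.

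In the remaining cases, each of $\sigma,\tau$ has two variables.

\emph{They share no variable.} One of their four variables is absent from $\rho$, contrary to (R1).

\emph{They share exactly one variable.} They then belong to the same $d$. Their weights agree, so after exchanging them if necessary, their types are $(i,j)$ and $(j,k)$ with $i,j,k$ distinct. By (R1), the variables of $\rho$ are $x_i$ and $x_k$. Thus $x_j$ occurs exactly twice in $\sigma^{-1}\tau\rho^{-1}$, in a subword $x_j^{-1}\alpha x_j^{-1}$. Here either $\alpha=x_i$, or $\alpha=x_id^{\pm1}$ and $d$ does not invert $G_0$. In neither case does $\alpha$ invert $G_0$, contrary to (R2).

\emph{They share both variables.} As $n+1$ is odd, the types $(i,j)$ and $(j,i)$ have different weights. So $\sigma$ and $\tau$ have the same type. Lemma~\ref{lem:product} excludes $\rho\in E$. If the variables cancel in $\sigma^{-1}\tau$, we contradict (R1). Otherwise $\{\sigma,\tau\}=\{y,d^{-1}y\}$ with $y=x_0^{-1}x_j$, and the relation reads
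\[
 y^{-1}d^{\pm1}y=\rho.
\]
By (R1), the label $\rho$ has no further variable, so it is one of $y$, $d^{-1}y$, $y^{-1}$, $y^{-1}d$. After cancelling one factor $y^{\pm1}$ from both sides, we are left with a relation in which $x_j$ occurs once. This contradicts (R1).
\end{proof}

We have not excluded relations such as $(x_i^{-1}x_j)^3=1$. They join labels of opposite types, and these have different weights.

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $g_1,\dots,g_d$ generate $G$. By Lemma~\ref{lem:orient}, each $\{g_i\}$ belongs to $\cP$. Choose a finite set $A\subseteq G\setminus\{1\}$ whose colours, together with $\{1\}$, suffice to build these singletons. Proposition~\ref{prop:exists} gives a set $D$ that distinguishes $A$, and a frame $S$ for $D$. By Proposition~\ref{prop:colours}, every quantum endomorphism of $\Cay(G,S)$ preserves the colours of the elements of $A$. By Lemma~\ref{lem:closure}, it is a direct sum of translations.
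\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Theorem~\ref{thm:main} is the implication $4\Rightarrow1$, and $1\Rightarrow2$ is the one-dimensional case.

The $*$-algebra defining $\QAut\Cay(G,S)$ has a faithful Hilbert space representation, given by its Haar functional \cite[Theorem~A]{RV}. In this representation its generators form a quantum automorphism. Under 1, the representation is a direct sum of evaluations at translations. So the canonical map onto the algebra of finitely supported functions on $G$ is injective. This proves $1\Rightarrow3$.

If 4 fails, every Cayley graph of $G$ has a non-trivial automorphism fixing $1$: the inversion if $G$ is abelian, and $\iota$ if $G$ is generalized dicyclic. So 2 and 3 both fail.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
By Theorem~\ref{thm:main}, only the two exceptional families remain. By Propositions~\ref{prop:colours} and~\ref{prop:exists}, we can choose $S$ so that every quantum endomorphism $u$ preserves any prescribed finite list of colours.

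\paragraph{Abelian groups.} We use additive notation. Let $\Sigma$ be a finite symmetric generating set and let $t$ have infinite order. Prescribe the colours of $t$ and of all elements of $\Sigma$, $\Sigma+t$ and $\Sigma-t$.

If $a\neq a'$, there is at most one $b$ in $\{a\pm t\}\cap\{a'\pm t\}$. So the sum $\sum_bu_{x,a}u_{x+t,b}u_{x,a'}$, which is zero, has at most one non-zero term. All its terms therefore vanish. It follows that $u_{x+t,b}$ commutes with $u_{x,a}$. For $\eta=\pm1$ we can thus define projections
\[
 p^\eta_{x,a}=u_{x,a}u_{x+t,a+\eta t},
 \qquad\text{and we have}\qquad
 u_{x,a}=p^{+1}_{x,a}+p^{-1}_{x,a}.
\]

Suppose that the colours of $s$ and $s-t$ are preserved. The product $u_{x,a}u_{x+s,c}u_{x+t,a+\eta t}$ vanishes unless
\[
 c-a\in\{s,-s\}\cap\{\eta s,\eta(2t-s)\}=\{\eta s\}.
\]
Put $p=p^\eta_{x,a}$. By \eqref{eq:insert} we get $p\,u_{x+s,a+\eta s}\,p=p$, that is, $p\leq u_{x+s,a+\eta s}$.

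For $s\in\Sigma$, apply this to both $s$ and $s+t$. It gives $p^\eta_{x,a}\leq p^\eta_{x+s,a+\eta s}$. As $\Sigma$ is symmetric and generates $G$, we conclude that $p^\eta_{x,a}=p^\eta_{0,a-\eta x}$ for all $x,a$. The projections $p^\eta_{0,g}$ have sum $1$. So $u$ is a direct sum of automorphisms $x\mapsto g+\eta x$, which proves both assertions.

\paragraph{Generalized dicyclic groups.} Every member of $\cP$ is invariant under $\iota$. Hence the subgroup $H$ of Lemma~\ref{lem:orient} is proper, and it has index $2$. Fix $w\notin H$. Prescribe the colour of $w$, and enough colours to build the singletons of a finite generating set of $H$. Then $u$ preserves $\{h\}$ and
\[
 \{w,w^{-1}\}\{h\}=\{wh,(wh)^{-1}\}
\]
for all $h\in H$. So it preserves every colour. In particular $u_{x,a}u_{y,b}=0$ if $a\sim b$ and $x\not\sim y$.

To see that $u$ is a quantum automorphism, it remains to compute its column sums. By Lemma~\ref{lem:closure},
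\[
 \sum_{x\in G}u_{x,c}=P+Q,
 \qquad\text{where}\quad
 P=\sum_{a\in cH}u_{1,a},\quad Q=\sum_{b\in cH}u_{w,b}.
\]
Since the colour of $w$ is preserved, $PQ=0$ and $(1-P)(1-Q)=0$. Hence $P+Q=1$, which proves the first assertion.

Finally, let $p,q$ be non-commuting projections. Set $u_{x,x}=p$ and $u_{x,xw^2}=1-p$ for $x\in H$. Use the same formulas with $q$ for $x\notin H$, and let all other entries be zero. The rows and columns have sum $1$, and every colour is preserved. So this is a quantum automorphism of every Cayley graph of $G$, and its entries do not commute. This last construction is an instance of Schmidt's criterion on disjoint automorphisms \cite{Sch}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
Consider the compact space of groups marked by $d$ generators. A basic neighbourhood in this space is given by specifying which words of a finite list are trivial. We choose an open neighbourhood of each marked group $G$.

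If $G$ is finite, it is isolated, and we take $\{G\}$.

If $G$ is infinite and abelian or generalized dicyclic, it is finitely presented, so its quotients form a neighbourhood. In the abelian case they are all abelian. In the other case, choose $h$ in the abelian subgroup of index $2$ with $h^2\neq1$, and keep only the quotients in which $h^2\neq1$ and $w^2\neq1$. These are all generalized dicyclic.

For any other $G$, choose $A,D,S$ as in the proof of Theorem~\ref{thm:main}, and write their elements as words in the marked generators. That proof uses only the following facts: $D$ generates the group and distinguishes $A$; the set $S$ is a frame for $D$; and the singletons $\{g_i\}$ are built from $\{1\}$ and the colours of $A$. Each is witnessed by finitely many equalities and inequalities between words. For (F3), note that only $g\in S^2$ has to be considered. These facts therefore hold throughout a neighbourhood of $G$. Proposition~\ref{prop:colours} and Lemma~\ref{lem:closure} apply to all groups in this neighbourhood, finite or not, and give the conclusion in degree $|S|$.

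Finitely many of these neighbourhoods cover the space. Take $C(d)$ larger than the orders of the finite groups, and the degrees $|S|$, used to define them.
\end{proof}

\end{document}
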